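\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LOG}{\mathrm{LOG}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-up for the Boussinesq equation]{A direct construction of blow-up solutions of the ``bad'' Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier proved by inverse scattering that the ``bad'' Boussinesq equation has Schwartz class solutions which blow up at a prescribed point $(x_0,T)$ like $(T-t)^{-\delta}$, for any $\delta\in(0,1)$ and with prescribed logarithmic corrections. We give a short, self-contained proof that does not use integrability. It consists in correcting an explicit singular solution of the linear equation by the contraction principle.

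The same argument proves his theorem on the blow-up of derivatives, which includes wave breaking. It also allows any finite set of blow-up points.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about real solutions of the Boussinesq equation
\begin{equation}\label{bous}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx},\qquad x\in\R,\quad 0\le t<T,
\end{equation}
that become singular as $t$ approaches a finite time $T$.

The equation goes back to Boussinesq's study of long water waves \cite{B1872}. It is called ``bad'' because a Fourier mode of its linear part with large frequency $\xi$ can grow roughly like $e^{\xi^2t}$. It is also integrable \cite{H1973,Z1974}. Nonexistence of global solutions on an interval was studied in \cite{KL1977,LS1985,YW2003}, and the collapse of solitons in \cite{BZ2002}. On the line, Charlier and Lenells \cite{CL} developed an inverse scattering transform and obtained solutions with any given lifespan in the following class.

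\begin{definition}\label{def}
A \emph{Schwartz class solution} on $\R\times[0,T)$ is a smooth real solution $u$ of \eqref{bous} such that $(1+|x|)^N\partial_x^ku$ is bounded on $\R\times[0,T']$ for all $k,N\in\N=\{0,1,\dots\}$ and all $T'<T$.
\end{definition}

Charlier \cite{C} then showed that the point and the rate of blow-up can be prescribed. He also found solutions for which $u$ stays bounded while $u_x$ does not, a behavior known as wave breaking and familiar from the Camassa--Holm equation \cite{CE1998}. His proof, the only one we know of, starts from a variant of the inverse scattering theorem of \cite{CL}. It expresses the solution of a $1\times3$ Riemann--Hilbert problem as a series of multiple contour integrals, and estimates this series term by term.

Here we prove both main theorems of \cite{C} with the Fourier transform and one bilinear estimate. No result of \cite{C} or \cite{CL} is used, but several ideas are borrowed. Our singular linear solution is modeled on the first term of the series in \cite[Theorem 5.3]{C}, and its power-times-logarithms amplitude is taken from that paper. Integrating growing and decaying modes in opposite time directions is the Lyapunov--Perron method; see \cite{dlL,dlLS,CdlL} for constructions of this kind of invariant manifolds and tori for the bad Boussinesq equation. Contraction in time-weighted norms is a standard way to treat singular data for parabolic equations \cite{W1980,K1984}, and pointwise space-time weights appear for instance in \cite{M2000}. What we add is to pose a singular Dirichlet problem at the blow-up time, and to write its Green's operator in the form \eqref{G}. In this form a single estimate gives the existence, smoothness, decay and localization of the solution.

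\section{Main results}

Let $\log_r$ denote the logarithm iterated $r$ times. Throughout, $\LOG$ is any function of the form
\begin{equation}\label{LOG}
\LOG(y)=(-1)^\sigma\prod_{j=1}^p(\log_{r_j}y)^{a_j}\qquad(y\text{ large}),
\end{equation}
where $\sigma\in\{0,1\}$, $p\in\N$, the $r_j$ are integers with $1\le r_1<\dots<r_p$, and $a_j\ge0$. An empty product equals $1$. We write $f\asymp g$ as $t\to T$ if $f/g$ lies between two positive constants for $t$ near $T$.

The main theorem concerns the blow-up of $u$ itself.

\begin{theorem}[{\cite[Theorem 2.1]{C}}]\label{thm1}
Let $T>0$, $x_0\in\R$ and $\delta\in(0,1)$, and let $\LOG$ be as in \eqref{LOG}. Then \eqref{bous} has a Schwartz class solution $u$ on $\R\times[0,T)$ with
\begin{align}
&u(x_0,t)\asymp\frac{\LOG(\frac1{T-t})}{(T-t)^\delta}&&\text{as }t\to T,\label{rate1}\\
&|u(x,t)|\le C\frac{1+x^2}{(x-x_0)^2}&&\text{for }x\ne x_0,\ t\in[0,T).\label{bound1}
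\end{align}
When $\delta<\frac12$, the right-hand side of \eqref{bound1} may be replaced by $C\frac{1+|x|}{|x-x_0|}$.
\end{theorem}

\begin{remark}
For the solutions built below, the quotient of the two sides of \eqref{rate1} converges to a positive limit. The same is true of \eqref{rate2}.
\end{remark}

The second theorem places the singularity in the derivatives. We call $q_1+2q_2$ the \emph{weight} of $\partial_x^{q_1}\partial_t^{q_2}$.

\begin{theorem}[{\cite[Theorem 2.3]{C}}]\label{thm2}
Let $q\in\N$, $T>0$, $x_0\in\R$ and $\delta\in(0,\frac12)$, and let $\LOG$ be as in \eqref{LOG}. Then \eqref{bous} has a Schwartz class solution $u$ on $\R\times[0,T)$ with the following properties.
\begin{itemize}
\item[(i)] If $q_1+2q_2\le q$, then $\partial_x^{q_1}\partial_t^{q_2}u$ extends to a bounded continuous function on $\R\times[0,T]$.
\item[(ii)] If $q_1+2q_2=q+1$, then
\begin{align}
&(-1)^{\lceil q_1/2\rceil}\partial_x^{q_1}\partial_t^{q_2}u(x_0,t)\asymp\frac{\LOG(\frac1{T-t})}{(T-t)^\delta}&&\text{as }t\to T,\label{rate2}\\
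&|\partial_x^{q_1}\partial_t^{q_2}u(x,t)|\le C\frac{1+|x|}{|x-x_0|}&&\text{for }x\ne x_0,\ t\in[0,T).\label{bound2}
\end{align}
\end{itemize}
\end{theorem}

Taking $q=0$ gives the wave-breaking solutions of \cite[Corollary 2.4]{C}.

\subsection*{Conclusion and open problems}
Three problems are listed in \cite[Section 2]{C}. The first asks whether $u$, or its derivatives, can blow up at several points. Remark \ref{several} shows that they can. We do not address the other two, which concern larger values of $\delta$ and generic initial data. In particular, our bilinear estimate does not reach $\delta=1$.

\subsection*{Outline}
Put $s=T-t$. In Section \ref{sec:lin} we write down a solution $U$ of the linear equation that has the required singularity and is $O(s^{-\gamma})$, with $\gamma$ slightly larger than $\delta$. In Section \ref{sec:nonlin} we solve
\[
u=\varepsilon U+\G(u^2)
\]
for small $\varepsilon>0$, where $\G$ is a Green's operator for the Dirichlet condition at $s=0$. This operator gains one power of $s$, so $\G(u^2)=O(s^{1-2\gamma})$, which is negligible compared with $U$ at the blow-up point. When $\gamma\ge\frac12$, the bound $s^{-2\gamma}$ for $u^2$ is not integrable in time. The vanishing of the Green's function at $s=0$ compensates for this as long as $\gamma<1$. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec:proof1} and \ref{sec:proof2}.

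\section{The linear equation}\label{sec:lin}

By translation we may take $x_0=0$. In the variable $s=T-t$, equation \eqref{bous} reads
\begin{equation}\label{eq}
Lu=(u^2)_{xx}\quad\text{on }\Omega:=\R\times(0,T],\qquad L:=\partial_s^2-\partial_x^2-\partial_x^4,
\end{equation}
and $\partial_t$ stands for $-\partial_s$. We use the notation
\[
\br{x}=1+|x|,\qquad \rho(x,s)=|x|+\sqrt s,\qquad a_+=\max(a,0),
\]
and $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. The Schwartz space on $\R$ is denoted by $\Sch$. Constants $C$ may depend on $T$ and on all fixed parameters and indices, but not on the space, time or frequency variables.

\subsection{A kernel estimate}
The Fourier transform turns $L$ into $\partial_s^2-\lambda^2$, where $\lambda=\sqrt{\xi^4-\xi^2}$. We take $\lambda>0$ for $|\xi|>1$. For $|\xi|\le1$ only even functions of $\lambda$ will occur. Fix a smooth even function $\chi:\R\to[0,1]$ with $\chi=0$ on $[-2,2]$ and $\chi=1$ outside $(-3,3)$, and set
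\[
\psi(\xi,s)=\chi(\xi)e^{-s\lambda}+(1-\chi(\xi))\cosh(s\lambda).
\]
This function is smooth, real and even in $\xi$. It satisfies $\psi_{ss}=\lambda^2\psi$, $\psi(\xi,0)=1$, and
\begin{equation}\label{psi}
|\partial_\xi^l\psi(\xi,s)|\le C\br{\xi}^{-l}e^{-s\xi^2/2},\qquad l\in\N,\quad 0\le s\le2T.
\end{equation}
For $|\xi|\le3$, \eqref{psi} holds by compactness. For $|\xi|\ge3$ we have $\lambda\ge\frac34\xi^2$ and $|\partial_\xi^l\lambda|\le C|\xi|^{2-l}$, so the left-hand side is at most $C|\xi|^{-l}(1+s\xi^2)^le^{-3s\xi^2/4}$.

A smooth function $g$ on $\R$ is a \emph{symbol of order} $\mu$ if $|g^{(l)}(\xi)|\le C\br{\xi}^{\mu-l}$ for each $l\in\N$. For a symbol $g$, let
\[
S[g](x,s)=\frac1{2\pi}\int_\R e^{ix\xi}g(\xi)\psi(\xi,s)\,d\xi .
\]
Then $s\mapsto S[g](\cdot,s)$ is a smooth map from $(0,\infty)$ to $\Sch$, and $LS[g]=0$. The next lemma is a version of the classical estimate for the kernel of a symbol \cite[Chapter VI, \S4]{S1993}.

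\begin{lemma}\label{kernel}
If $g$ is a symbol of order $m-1$ with $m>0$, then for each $N\in\N$,
\[
|S[g](x,s)|\le C\rho(x,s)^{-m}\br{x}^{-N},\qquad x\in\R,\quad 0<s\le2T.
\]
\end{lemma}

\begin{proof}
By \eqref{psi}, $h=g\psi$ satisfies $|\partial_\xi^lh|\le C\br{\xi}^{m-1-l}e^{-s\xi^2/2}$. Taking $l=0$ gives $|S[g]|\le Cs^{-m/2}$. Now fix $l>m+N$. If $|x|\ge1$, then $l$ integrations by parts give $|S[g]|\le C|x|^{-l}$, which suffices because $\rho\le C|x|$ there. If $0<|x|<1$, write $h=(1-\chi(x\xi))h+\chi(x\xi)h$ and integrate by parts in the second term only:
\[
|S[g]|\le C\int_{|\xi|\le3/|x|}\br{\xi}^{m-1}d\xi+\frac{C}{|x|^l}\int_{|\xi|\ge2/|x|}|\xi|^{m-1-l}d\xi\le C|x|^{-m}.
\]
Since $\min(s^{-m/2},|x|^{-m})\le C\rho^{-m}$, the lemma follows.
\end{proof}

\subsection{A singular solution}
Fix $n\in\N$ and $0<\delta<\gamma<1$. The integer $n$ is the weight of the first derivatives to blow up; only $n=0$ is needed for Theorem \ref{thm1}.

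We have $y\,\LOG'(y)/\LOG(y)\to0$ as $y\to\infty$. Hence $\LOG(cy)/\LOG(y)\to1$ for each $c>0$. We can also choose $R\ge2$ such that on $[R^2,\infty)$ the iterated logarithms in \eqref{LOG} exceed $1$, $|\LOG(y)|$ is nondecreasing, and $|\LOG(y)|/y$ is decreasing. Define
\[
U=S[g],\qquad g(\xi)=(-1)^{\lceil n/2\rceil}(i\xi)^{-n}\chi(\xi/R)\,|\xi|^{2\delta-1}\LOG(\xi^2).
\]
The operator $y\frac{d}{dy}$ sends a product of real powers of iterated logarithms to a linear combination of such products, and each product is $O(y^{\gamma-\delta})$. So $g$ is a symbol of order $2\gamma-1-n$. Since $g(-\xi)=\overline{g(\xi)}$, the function $U$ is real.

\begin{lemma}\label{profile}
The function $U$ has the following properties on $\Omega$.
\begin{itemize}
\item[(a)] $|\partial_x^kU|\le Cs^{-(k-n)_+/2}\rho^{-2\gamma}\br{x}^{-N}$ for all $k,N\in\N$.
\item[(b)] If $q_1+2q_2=n$, then $|\partial_x^{q_1}\partial_t^{q_2}U|\le C\rho^{-2\gamma}$ and
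\[
\lim_{s\to0}\frac{(-1)^{\lceil q_1/2\rceil}\partial_x^{q_1}\partial_t^{q_2}U(0,s)}{s^{-\delta}\LOG(1/s)}=\frac{\Gamma(\delta)}{2\pi}.
\]
\item[(c)] If $q_1+2q_2<n$ and $\gamma<\frac12$, then $\partial_x^{q_1}\partial_t^{q_2}U$ extends to a bounded continuous function on $\R\times[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
On the support of $g$ we have $\psi=e^{-s\lambda}$. Thus
\[
\partial_x^{q_1}\partial_t^{q_2}U=S\big[(i\xi)^{q_1}\lambda^{q_2}g\big],
\]
and the symbol in brackets has order $2\gamma-1+q_1+2q_2-n$. Lemma \ref{kernel} with $m=2\gamma+(q_1+2q_2-n)_+$, together with $\rho\ge\sqrt s$, gives (a) and the bound in (b). In case (c) the symbol is integrable, and dominated convergence applies.

If $q_1+2q_2=n$, the numerator in (b) equals
\[
\frac1\pi\int_0^\infty\chi(\xi/R)\Big(\frac\lambda{\xi^2}\Big)^{q_2}\xi^{2\delta-1}\LOG(\xi^2)e^{-s\lambda}\,d\xi .
\]
Substitute $\xi=\eta/\sqrt s$ and divide by $s^{-\delta}\LOG(1/s)$. The new integrand tends to $\eta^{2\delta-1}e^{-\eta^2}$ as $s\to0$. For $s\le R^{-2}$ it is dominated by $\eta^{2\delta-1}(1+\eta^2)e^{-\eta^2/2}$, by the choice of $R$. The limit is therefore $\frac1\pi\int_0^\infty\eta^{2\delta-1}e^{-\eta^2}d\eta=\frac{\Gamma(\delta)}{2\pi}$.
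\end{proof}

\section{Analysis of the integral equation}\label{sec:nonlin}

Let $K=S[\xi^2/2]$. This kernel is real, and Lemma \ref{kernel} with $m=3+l$ gives
\begin{equation}\label{K}
|\partial_x^lK(x,\tau)|\le C\tau^{-l/2}\rho(x,\tau)^{-3}\br{x}^{-N},\qquad l,N\in\N,\quad0<\tau\le2T.
\end{equation}
With $*$ denoting convolution in $x$, define
\begin{equation}\label{G}
\G f(\cdot,s)=\int_0^T\int_{|s-s'|}^{s+s'}K(\cdot,\tau)*f(\cdot,s')\,d\tau\,ds',\qquad0<s\le T.
\end{equation}
For integers $j\ge n$ and $N\ge1$, let $X_{j,N}$ be the Banach space of real functions $u$ on $\Omega$ such that $u,\partial_xu,\dots,\partial_x^ju$ are continuous and
\[
\|u\|_{j,N}:=\max_{0\le k\le j}\ \sup_\Omega\ s^{(k-n)_+/2}\rho^{2\gamma}\br{x}^N|\partial_x^ku|<\infty .
\]
By Lemma \ref{profile}(a), $U$ lies in all these spaces. The next lemma shows that $u\mapsto\G(u^2)$ gains a factor $s^{1-\gamma}$, gains a derivative, and doubles the rate of decay.

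\begin{lemma}\label{bilinear}
If $u_1,u_2\in X_{j,N}$, then $\G(u_1u_2)\in X_{j+1,2N}$ and
\[
\|s^{\gamma-1}\G(u_1u_2)\|_{j+1,2N}\le C\|u_1\|_{j,N}\|u_2\|_{j,N}.
\]
\end{lemma}

\begin{proof}
Assume that both norms on the right equal $1$, and let $f=u_1u_2$. By the Leibniz rule,
\begin{equation}\label{f}
|\partial_y^kf(y,s')|\le C(s')^{-(k-n)_+/2}\rho(y,s')^{-4\gamma}\br{y}^{-2N},\qquad k\le j.
\end{equation}
Fix $k\le j+1$ and a point $(s',\tau)$ of the domain of integration in \eqref{G}. In $\partial_x^k(K*f)$ we put $l$ derivatives on $K$ and the remaining $k-l\le j$ on $f$, where
\[
l=\begin{cases}0&\text{if }k\le n,\\ k-n&\text{if }k>n\text{ and }\tau\ge s/2,\\ 1&\text{if }k>n\text{ and }\tau<s/2.\end{cases}
\]
In the last case $s'>s/2$. So in all three cases
\[
\tau^{-l/2}(s')^{-(k-l-n)_+/2}\le Cs^{-(k-n)_+/2}\big(1+\sqrt{s/\tau}\big).
\]
Write $\rho_1=\rho(y,s')$ and $\rho_2=\rho(x-y,\tau)$. Since $s\le s'+\tau$, we have $\rho(x,s)\le\rho_1+\rho_2$. Also $\br{x}\le\br{y}\br{x-y}$. Hence \eqref{K} and \eqref{f} give
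\begin{align*}
&s^{(k-n)_+/2}\rho(x,s)^{2\gamma}\br{x}^{2N}\,\big|\partial_x^k\big(K(\cdot,\tau)*f(\cdot,s')\big)(x)\big|\\
&\qquad\le C\big(1+\sqrt{s/\tau}\big)\int_\R\big(\rho_1^{-2\gamma}\rho_2^{-3}+\rho_1^{-4\gamma}\rho_2^{2\gamma-3}\big)\,dy\\
&\qquad\le C\big(1+\sqrt{s/\tau}\big)\big((s')^{-\gamma}\tau^{-1}+(s')^{-2\gamma}\tau^{\gamma-1}\big).
\end{align*}
In the last step we used $\rho_1\ge\sqrt{s'}$ and $\gamma<1$. After the substitution $(s',\tau)=(s\alpha,s\beta)$, the integral of this bound over the domain in \eqref{G} is at most
\[
Cs^{1-\gamma}\int_0^\infty\int_{|1-\alpha|}^{1+\alpha}\big(1+\beta^{-1/2}\big)\big(\alpha^{-\gamma}\beta^{-1}+\alpha^{-2\gamma}\beta^{\gamma-1}\big)\,d\beta\,d\alpha .
\]
The inner integral is $O(\alpha^{1-2\gamma})$ as $\alpha\to0$, because its interval has length $2\alpha$. It is $O(|1-\alpha|^{-1/2})$ as $\alpha\to1$, and $O(\alpha^{-1-\gamma})$ as $\alpha\to\infty$. Since $0<\gamma<1$, the double integral is finite, which proves the estimate. The same majorant justifies differentiation under the integral sign. By dominated convergence in the variables $(\alpha,\beta)$, it also shows that $\partial_x^k\G f$ is continuous.
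\end{proof}

\begin{proposition}\label{exist}
For small $\varepsilon>0$, equation \eqref{eq} has a real solution $u=\varepsilon U+v$ which belongs to $C^\infty((0,T];\Sch)$ and to every $X_{j,N}$, and which satisfies
\begin{equation}\label{v}
|\partial_x^kv|\le Cs^{1-2\gamma-(k-n)_+/2}\quad\text{on }\Omega,\qquad k\in\N.
\end{equation}
In particular, $u(x,T-t)$ is a Schwartz class solution of \eqref{bous} on $\R\times[0,T)$.
\end{proposition}

\begin{proof}
Since $s\le T$, Lemma \ref{bilinear} gives $\|\G(u_1u_2)\|_{n,1}\le C_0\|u_1\|_{n,1}\|u_2\|_{n,1}$ for some $C_0>0$. If $\varepsilon\|U\|_{n,1}\le\frac1{8C_0}$, the map $u\mapsto\varepsilon U+\G(u^2)$ sends the closed ball of radius $\frac1{4C_0}$ in $X_{n,1}$ into itself, with Lipschitz constant $\frac12$. Let $u$ be its fixed point, and put $f=u^2$ and $v=\G f$.

By Lemma \ref{bilinear}, $u\in X_{j,N}$ implies $u=\varepsilon U+\G(u^2)\in X_{j+1,2N}$. So $u$ lies in every $X_{j,N}$, and therefore $u,v\in C((0,T];\Sch)$. The same lemma and $\rho\ge\sqrt s$ give \eqref{v}.

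It remains to check the equation. Fix $\xi$ and let $\phi(s)=\sinh(s\lambda)/\lambda$, with $\phi(s)=s$ if $\lambda=0$. From $\psi_{ss}=\lambda^2\psi$ we get $\psi(b+\tau)+\psi(b-\tau)=2\psi(b)\cosh(\tau\lambda)$, and so $\int_{b-a}^{b+a}\psi(\tau)\,d\tau=2\psi(b)\phi(a)$. The bounds in the proof of Lemma \ref{bilinear} allow us to take the Fourier transform of \eqref{G} under the integral sign. Since $\hat K=\frac12\xi^2\psi$, this yields
\[
\hat v(s)=\xi^2\psi(s)\int_0^s\phi(s')\hat f(s')\,ds'+\xi^2\phi(s)\int_s^T\psi(s')\hat f(s')\,ds'.
\]
The first integral converges because $\phi\hat f=O((s')^{1-2\gamma})$. The Wronskian $\phi_s\psi-\phi\psi_s$ equals $1$, so differentiating twice gives $\hat v_{ss}=\lambda^2\hat v-\xi^2\hat f$. That is,
\begin{equation}\label{vss}
v_{ss}=v_{xx}+v_{xxxx}+(u^2)_{xx}
\end{equation}
in the sense of distributions. If $v\in C^k((0,T];\Sch)$, then the right-hand side is in this class too, and integrating twice in $s$ shows that $v\in C^{k+2}((0,T];\Sch)$. Hence $v$ and $u$ are smooth. As $LU=0$, \eqref{vss} is equivalent to \eqref{eq}.
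\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

Take $n=0$ and $\delta<\gamma<\frac{1+\delta}2$. If $\delta<\frac12$, require also that $\gamma<\frac12$. Let $u=\varepsilon U+v$ be given by Proposition \ref{exist}. Since $1-2\gamma>-\delta$, \eqref{v} shows that $v(0,s)=o(s^{-\delta})$ as $s\to0$. Since $|\LOG|\ge1$ near infinity, Lemma \ref{profile}(b) gives
\[
\lim_{s\to0}\frac{u(0,s)}{s^{-\delta}\LOG(1/s)}=\frac{\varepsilon\,\Gamma(\delta)}{2\pi}>0,
\]
which proves \eqref{rate1}. Moreover, $u\in X_{0,1}$ implies $|u|\le C|x|^{-2\gamma}$. This is at most $C(1+|x|^{-2})$, and at most $C(1+|x|^{-1})$ when $\delta<\frac12$. Replacing $x$ by $x-x_0$ gives both bounds of the theorem. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

Take $n=q+1$ and $\delta<\gamma<\frac12$, and let $u=\varepsilon U+v$ be given by Proposition \ref{exist}. Let $\mathcal B$ be the algebra of functions on $\Omega$ that extend to bounded continuous functions on $\R\times[0,T]$. By Lemma \ref{profile}(b) and (c), $\varepsilon U$ satisfies (i) and (ii). Adding a function whose derivatives of weight at most $n$ lie in $\mathcal B$ preserves these properties. So it is enough to prove that
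\[
\partial_x^{q_1}\partial_s^{q_2}v\in\mathcal B\qquad\text{whenever }q_1+2q_2\le n.
\]
We argue by induction on $q_2$.

If $q_2=0$, then $\partial_x^{q_1}v=O(s^{1-2\gamma})$ by \eqref{v}, so it tends to $0$ uniformly as $s\to0$.

If $q_2=1$, then $q_1\le n-2$. Apply $\partial_x^{q_1}$ to \eqref{vss}. The right-hand side then contains at most $n+2$ derivatives of $v$ and at most $n$ derivatives of $u^2$. By \eqref{v} and $u\in X_{n,1}$, it is $O(s^{-2\gamma})$ uniformly in $x$. This is integrable at $s=0$, so $\partial_x^{q_1}v_s$ converges uniformly as $s\to0$ and belongs to $\mathcal B$.

If $q_2\ge2$, apply $\partial_x^{q_1}\partial_s^{q_2-2}$ to \eqref{vss}. This expresses $\partial_x^{q_1}\partial_s^{q_2}v$ as a polynomial in two kinds of terms. The first are derivatives of $v$ of weight at most $n$ and of order at most $q_2-2$ in $s$, which lie in $\mathcal B$ by the induction hypothesis. The second are derivatives of $U$ of weight at most $n-2$, which lie in $\mathcal B$ by Lemma \ref{profile}(c). This completes the proof. \qed

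\begin{remark}[Several blow-up points]\label{several}
Let $E\subset\R$ be finite and nonempty. Replace $U$ by $\sum_{e\in E}U(x-e,s)$, and replace $\rho$ in the norms $\|\cdot\|_{j,N}$ by $\rho_E=\operatorname{dist}(x,E)+\sqrt s$. The new $U$ lies in all the new spaces. Section \ref{sec:nonlin} uses the weight in the norms only through the inequalities
\[
\rho_E(x,s)\ge\sqrt s,\qquad\rho_E(x,s)\le\rho_E(y,s')+\rho(x-y,\tau)\quad\text{if }s\le s'+\tau,
\]
so Proposition \ref{exist} still holds. By Lemma \ref{profile}, the derivatives of weight at most $n$ of each summand are bounded away from its center. The two proofs above therefore give solutions that satisfy \eqref{rate1}, respectively (i) and \eqref{rate2}, at every $x_0\in E$. For these solutions, $u$, respectively its derivatives of weight $q+1$, remain bounded outside every neighborhood of $E$.
\end{remark}

\end{document}
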